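\documentclass[11pt]{article}

\usepackage[round,authoryear]{natbib}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newtcolorbox{resultbox}{colback=black!4,colframe=black!45,boxrule=0.6pt}

\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tail}{\overline\Phi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Coloring $3$-Colorable Graphs:\\
An Extremal Vertex in Place of Gaussian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{MM26} proved that $O(n^{0.17794})$ colors suffice to color a
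$3$-colorable graph in randomized polynomial time.  We give a short proof of
this theorem, with the bound $O(n^{8/45}\log^3n)$, where $8/45=0.1777\ldots$.

Their argument, like those of several stronger recent results, pushes Gaussian
covers outward from a root through successive neighborhoods.  We replace that
recursion by one application of the pigeonhole principle: consider the vertex
most likely to have the largest Gaussian projection in absolute value.  One
tangent line then shows that threshold rounding isolates this vertex often
enough, and the graph can be colored by peeling.  This works up to degree
$n^{3/4}$.  Beyond that degree an elementary argument of Blum applies, so the
dense-graph algorithm of Kawarabayashi, Thorup, and Yoneda is not needed
either.  The only outside tools are the basic vector-coloring relaxation,
standard Gaussian tail bounds, and Ehrhard's inequality.
\end{abstract}

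\section{Introduction}

We consider the problem of coloring a $3$-colorable graph on $n$ vertices with
few colors in polynomial time.  Our aim is a proof of the $O(n^{0.17794})$
bound that is short and can be checked entirely by hand.

The algorithms for this problem draw on two sources.  The combinatorial one
begins with the $O(\sqrt n)$ bound of \citet{Wig83} and the bounds
$\widetilde O(n^{2/5})$ and $\widetilde O(n^{3/8})$ of \citet{Blum94}, where
$\widetilde O$ hides powers of $\log n$.  It was developed much further by
\citet{KT17} and \citet*{KTY24}, and it is effective when degrees are large.
The semidefinite one is effective when degrees are small.  It begins with
\citet*{KMS98}, whose rounding was joined to Blum's methods by \citet{BK97}.
\citet*{ACC06} analyzed this rounding through Gaussian covers, that is, sets
of vectors whose largest Gaussian projection is likely to be large.  They
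composed such covers along walks of length two.  Refinements by
\citet{Chl07} and \citet*{BHL26} led to the exponent $0.19539$.

Several papers then used longer walks.  \citet{MM26} reached $0.17794$ with
four neighborhood levels, a Sum-of-Squares relaxation, and a computer
verification.  \citet{NT26} reached $0.17507$ with the basic relaxation and a
potential function that grows from each level to the next.  \citet{Anand26}
reached $4/23$ with a computer-checked recursion.  \citet*{DKYY26} obtained
$1/6+o(1)$ by lifting covers through a long chain of nested subgraphs, and
$0.1537$ with a stronger relaxation.\footnote{They also list a preprint
claiming the exponent $0.1653$, which we have not seen.}  All four papers
iterate a step that extends a cover by one edge, and all four rely on
\citet{KTY24} for large degrees.  We use neither ingredient in proving the
following.

\begin{resultbox}
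\begin{theorem}
\label{thm:main}
Given a $3$-colorable graph on $n$ vertices, a proper coloring with
$O(n^{8/45}\log^3n)$ colors, and hence with $O(n^{0.17794})$ colors, can be
found in randomized polynomial time with high probability.
\end{theorem}
\end{resultbox}

\paragraph{Where the simplification comes from.}
The recursive proofs show that, if rounding fails, a vertex with a large
Gaussian projection tends to have a neighbor with an even larger projection of
the opposite sign.  They follow this growth until it becomes impossible, and
must keep track of thresholds, probabilities, and correlations with the root
along the way.  We start at the place where growth is already impossible: a
vertex whose projection is largest in absolute value.  Some fixed vertex plays
this role with probability at least $1/n$.  That one fact says enough about
its neighborhood to analyze the rounding there.  Since it holds in every
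induced subgraph, the vertices can be removed one at a time, as in greedy
coloring of a degenerate graph.

\paragraph{Related work.}
What is new here is the extremal-vertex argument and its use for peeling.  The
exponent is not a record.  In particular, the tradeoff between degree and
number of colors that our argument gives (Appendix~\ref{sec:tradeoff}) is due
to \citet{DKYY26}, whose paper is the closest earlier work.  Ehrhard's
inequality was brought to this problem, in combination with the degree bound,
by \citet{NT26} and \citet{MM26}.  We use it through a tangent line, as in
\citet{PV18}.  The exponential-moment calculation
behind~\eqref{eq:second} is the one in the variance bound of
\citet{Anand26}.  Section~\ref{sec:dense} is the argument of the
$\widetilde O(n^{2/5})$ algorithm of \citet{Blum94}, arranged to count walks
so that only an average degree bound is needed.  The reduction in
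Section~\ref{sec:final} is also Blum's.

\paragraph{Organization.}
Section~\ref{sec:overview} sketches the proof and Section~\ref{sec:prelim}
lists the tools.  The new argument occupies Sections~\ref{sec:tangent}
and~\ref{sec:sparse}.  A reader who accepts the dense-graph and combination
theorems quoted by the four papers above needs nothing more.
Sections~\ref{sec:dense} and~\ref{sec:final} complete the proof without those
theorems.  Two brief appendices treat numerical precision and other degree
bounds.

\section{Overview}
\label{sec:overview}

The relaxation gives each vertex $x$ a unit vector $v_x$, with inner product
$-1/2$ across every edge.  Threshold rounding draws a standard Gaussian vector
$g$ and selects the vertices with $\ip g{v_x}\geq t$.  Around a fixed vertex
$x$, two independent random variables determine what happens:
\[
 Z=-\ip g{v_x},
 \qquad
 Y=\max_{y\in N(x)}\ip g{v_y+\tfrac12v_x}.
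\]
The largest projection of a neighbor is $Y+Z/2$.  So $x$ is selected, and none
of its neighbors is, whenever $Z\leq-t$ and $Y<3t/2$.  We therefore want a
lower bound on $\Pr[Y<3t/2]$.  A small negative power of $n$ will do.

For the extremal vertex we know that $Y+Z/2\leq Z$ with probability at least
$1/(2n)$.  Ehrhard's inequality allows us to treat $Y$ as a normal variable.
If its mean is large, the extremal property forces its variance to be large,
while the degree bound forces its variance to be small.  With
$a=\sqrt{2\log n}$, degree at most $n^{3/4}$, and $t=2a/5$, these two
constraints put the mean at most $2a/15$ standard deviations above $3t/2$.  Up
to a logarithm, $x$ is thus selected without any neighbor with probability at
least
\[
 n^{-(2/5)^2}\cdot n^{-(2/15)^2}=n^{-8/45}.
\]
This is the exponent in Theorem~\ref{thm:main}.  When half of the degrees
exceed $n^{3/4}$, Blum's argument gives the better exponent $1/6$.

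\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and Gaussian estimates}

For a vertex set $S$, we let $N(S)$ consist of the vertices not in $S$ that
are adjacent to some member of $S$.  Logarithms are natural unless a base is
shown.  The letter $g$ denotes a standard Gaussian vector and $\gamma$ its
law.  The standard normal distribution function is $\Phi$, and $\tail=1-\Phi$.
We use the usual estimates, in which $c>0$ is an absolute constant:
\begin{equation}
 \frac{c}{1+s}\,e^{-s^2/2}\leq\tail(s)\leq\frac12e^{-s^2/2}
 \qquad(s\geq0).
 \label{eq:tail}
\end{equation}

\subsection{Vector colorings}

A \emph{strict vector $3$-coloring} is a family of unit vectors $v_x$ with
$\ip{v_x}{v_y}=-1/2$ for each edge $xy$.  A $3$-colorable graph has one, since
its colors can be sent to three planar vectors at angles of $120^\circ$.
Semidefinite programming finds one in polynomial time \citep{KMS98}.  We work
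with exact vectors; Appendix~\ref{sec:precision} shows that approximate ones
suffice.

\subsection{Ehrhard's inequality}

\begin{theorem}[\citealp{Ehr83}]
\label{thm:ehrhard}
If $A,B\subseteq\mathbb R^d$ are closed convex sets with
$\gamma(A),\gamma(B)\in(0,1)$, and $0\leq\theta\leq1$, then
\[
 \Phi^{-1}\bigl(\gamma(\theta A+(1-\theta)B)\bigr)
 \geq\theta\,\Phi^{-1}(\gamma(A))+(1-\theta)\,\Phi^{-1}(\gamma(B)).
\]
\end{theorem}

\section{The tangent-line inequality}
\label{sec:tangent}

In this section and the next, $n\geq2$ and $a=\sqrt{2\log n}$.

\begin{resultbox}
\begin{lemma}[Tangent-line inequality]
\label{lem:tangent}
Let $u_1,\ldots,u_m$ be vectors of squared length $3/4$, where
$1\leq m\leq n^{3/4}$.  Put $Y=\max_j\ip g{u_j}$, and let $Z$ be a standard
normal variable independent of $Y$.  Then
\[
 \Pr\Bigl[Y\leq\frac Z2\Bigr]\geq\frac1{2n}
 \qquad\text{implies}\qquad
 \Pr\Bigl[Y<\frac{3a}5\Bigr]\geq\tail\Bigl(\frac{2a}{15}\Bigr).
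\]
\end{lemma}
\end{resultbox}

\begin{proof}
\textbf{Comparison with a normal variable.}
Let $K_s=\{g:\max_j\ip g{u_j}\leq s\}$ and $F(s)=\gamma(K_s)=\Pr[Y\leq s]$.
Each $K_s$ is a closed convex subset of a halfspace, and it contains a ball if
$s>0$.  Also
$\theta K_s+(1-\theta)K_{s'}\subseteq K_{\theta s+(1-\theta)s'}$.  By
Theorem~\ref{thm:ehrhard}, the function $\Phi^{-1}\circ F$ is finite and
concave on the interval $\{F>0\}$, which contains $(0,\infty)$.

Take a supporting line of this function at $s=3a/5$.  Its slope is positive,
because the function tends to infinity.  Write the line as $(s-\mu a)/\sigma$
with $\sigma>0$.  Then
\begin{equation}
 F(s)\leq\Phi\Bigl(\frac{s-\mu a}\sigma\Bigr)
 \quad\text{for all }s\in\mathbb R,
 \quad\text{with equality at }s=\frac{3a}5.
 \label{eq:domination}
\end{equation}
In other words, $Y$ stochastically dominates a normal variable $Y^*$ with mean
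$\mu a$ and variance $\sigma^2$.  We take $Y^*$ independent of $Z$.  Since $Y$
has no atoms, the equality in~\eqref{eq:domination} reduces the lemma to
\begin{equation}
 \mu\leq\ell(\sigma):=\frac35+\frac{2\sigma}{15}.
 \label{eq:goal}
\end{equation}
We may assume that $\mu>0$.

\medskip
\noindent\textbf{Two constraints.}
The hypothesis, \eqref{eq:domination}, and~\eqref{eq:tail} give
\[
 \frac1{2n}\leq\Pr\Bigl[Y^*-\frac Z2\leq0\Bigr]
 =\tail\biggl(\frac{\mu a}{\sqrt{\sigma^2+1/4}}\biggr)
 \leq\frac12\,n^{-\mu^2/(\sigma^2+1/4)},
\]
and therefore
\begin{equation}
 \mu^2\leq\frac14+\sigma^2.
 \label{eq:first}
\end{equation}
Next, $m\leq e^{3a^2/8}$, so for every $\lambda>0$,
\[
 e^{\lambda\mu a+\lambda^2\sigma^2/2}
 =\E e^{\lambda Y^*}
 \leq\E e^{\lambda Y}
 \leq\sum_{j=1}^m\E e^{\lambda\ip g{u_j}}
 \leq e^{3a^2/8+3\lambda^2/8}.
\]
Choosing $\lambda=3a/(4\mu)$ and comparing exponents yields
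\begin{equation}
 \frac43\mu^2\leq\frac34-\sigma^2.
 \label{eq:second}
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
The sum of~\eqref{eq:first} and~\eqref{eq:second} gives $\mu^2\leq3/7$.  We
have $\ell(5/12)=59/90$ and
\[
 \frac14+\Bigl(\frac5{12}\Bigr)^2=\frac{61}{144}
 <\frac37<\Bigl(\frac{59}{90}\Bigr)^2.
\]
If $\sigma\geq5/12$, this proves~\eqref{eq:goal}, as $\ell$ is increasing.  The
convex function $\sqrt{1/4+\sigma^2}$ is below the line $\ell$ at $\sigma=0$
and at $\sigma=5/12$, and hence between these points.  So for
$\sigma\leq5/12$, \eqref{eq:goal} follows from~\eqref{eq:first}.
\end{proof}

\section{The bounded-degree guarantee}
\label{sec:sparse}

Let $H$ be a graph with at most $n$ vertices and maximum degree at most
$n^{3/4}$, given with a strict vector $3$-coloring.  Set
\[
 t=\frac{2a}5,
 \qquad
 p=\tail\Bigl(\frac{2a}5\Bigr)\,\tail\Bigl(\frac{2a}{15}\Bigr).
\]
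Since $4/25+4/225=8/45$, the lower bound in~\eqref{eq:tail} gives
$p=\Omega(n^{-8/45}/\log n)$.

\begin{lemma}[Extremal vertex]
\label{lem:extremal}
Every nonempty set $U\subseteq V(H)$ contains a vertex $x$ such that
\[
 \Pr\bigl[\ip g{v_x}\geq t\ \text{ and }\
 \ip g{v_y}<t\text{ for all }y\in N(x)\cap U\bigr]\geq p.
\]
\end{lemma}

\begin{proof}
For each $g$, some pair $(x,\varepsilon)\in U\times\{-1,1\}$ maximizes
$\varepsilon\ip g{v_x}$.  There are at most $2n$ pairs, so we can fix one that
is a maximizer with probability at least $1/(2n)$.  As $g$ and $-g$ have the
same law, we may take its sign to be $-1$.  Let $x$ be its vertex.  If $x$ has
no neighbor in $U$, the probability in the lemma is $\tail(t)\geq p$.

Otherwise put $u_y=v_y+v_x/2$ for $y\in N(x)\cap U$.  These vectors have
squared length $3/4$ and are orthogonal to $v_x$.  Hence
$Y=\max_y\ip g{u_y}$ is independent of the standard normal variable
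$Z=-\ip g{v_x}$, and
\[
 \max_{y\in N(x)\cap U}\ip g{v_y}=Y+\frac Z2.
\]
When $(x,-1)$ is a maximizer, the left side is at most $Z$.  Thus
$\Pr[Y\leq Z/2]\geq1/(2n)$, and Lemma~\ref{lem:tangent} gives
$\Pr[Y<3t/2]\geq\tail(2a/15)$.  By independence, the events $Z\leq-t$ and
$Y<3t/2$ occur together with probability at least $p$.  When they do,
$\ip g{v_x}\geq t$ and $Y+Z/2<t$.
\end{proof}

\begin{proposition}[Coloring by peeling]
\label{prop:sparse}
A randomized polynomial-time algorithm properly colors $H$ with
$O(n^{8/45}\log^2n)$ colors with probability at least $1/2$, and otherwise
reports failure.
\end{proposition}

\begin{proof}
The algorithm has two steps.
\begin{enumerate}
\item Draw $T=\lceil(2\log n)/p\rceil$ independent standard Gaussian vectors
$g_1,\ldots,g_T$.  Give each vertex the list
$L(x)=\{j:\ip{g_j}{v_x}\geq t\}$.
\item As long as some uncolored vertex has a color in its list that is in the
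list of no uncolored neighbor, give it that color.  If uncolored vertices
remain at the end, report failure.
\end{enumerate}
If $x$ is colored before its neighbor $y$, then the color of $x$ is not in
$L(y)$.  So the coloring is proper, and it uses at most $T$ colors.

For the analysis only, order the vertices as $x_1,x_2,\ldots$, where $x_i$ is
given by Lemma~\ref{lem:extremal} for
$U=V(H)\setminus\{x_1,\ldots,x_{i-1}\}$.  This order does not depend on
$g_1,\ldots,g_T$.  Except with probability at most $n(1-p)^T\leq1/n$, every
vertex has a color in its list that is in the list of no later neighbor.  In
that event the earliest uncolored vertex is always eligible in step~2, so the
algorithm colors every vertex.
\end{proof}

\section{Dense graphs}
\label{sec:dense}

This section is purely combinatorial.  We use Blum's notion of progress in the
following form.

\begin{definition}[Progress]
To make \emph{$k$-progress} in a $3$-colorable graph is to find either
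\begin{enumerate}
\item[(a)] a nonempty independent set $I$ with $|I\cup N(I)|\leq k|I|$, or
\item[(b)] two distinct vertices that no proper $3$-coloring colors
differently.
\end{enumerate}
\end{definition}

An independent set containing a $1/k$ fraction of the vertices satisfies~(a).
The next lemma goes back to the vertex-cover algorithms of \citet{BE85} and
\citet{MS85}.

\begin{lemma}[Half-independent graphs]
\label{lem:half}
If a graph on $M\geq2$ vertices has an independent set of size at least $M/2$,
then an independent set of size $\Omega(M/\log M)$ can be found in polynomial
time.
\end{lemma}

\begin{proof}
Let $r=\lfloor\log_2M\rfloor$, and repeat the following until no vertex is
left.  Compute the breadth-first layers $B_0,B_1,\ldots$ from any vertex of
the remaining graph, and put $B_{-1}=\varnothing$.  Take the least $i\geq0$
with $|B_{i+1}|\leq2|B_i|$.  Then $|B_i|\geq2^i$, so $i\leq r$.  If $B_i$
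spans an edge, this edge and the search tree give an odd cycle of length at
most $2r+1$; delete its vertices.  Otherwise add $B_i$ to the output and
delete $B_{i-1}\cup B_i\cup B_{i+1}$.  This removes at most $4|B_i|$ vertices,
including all remaining neighbors of $B_i$.

The output is independent, and its size is at least $R/4$, where $R$ is the
number of vertices deleted in steps of the second kind.  An independent set
contains at most an $r/(2r+1)$ fraction of each deleted cycle.  Hence
$M/2\leq rM/(2r+1)+R$, that is, $R\geq M/(4r+2)$.
\end{proof}

\begin{proposition}[Dense progress]
\label{prop:dense}
Let $G$ be a $3$-colorable graph on $n$ vertices, with $n$ sufficiently large,
in which at least $n/2$ vertices have degree greater than $n^{3/4}$.  Then
$O(n^{1/6}\log n)$-progress can be made in polynomial time.
\end{proposition}

\begin{proof}
\textbf{A large common neighborhood.}
Suppose that $S=N(x)\cap N(z)$ has at least $n^{2/3}$ elements for some
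$x\neq z$.  Test whether $S$ is independent and $G[N(S)]$ is bipartite.  A
$3$-coloring in which $x$ and $z$ differ gives all of $S$ the third color, and
its existence makes the test pass.  So if the test fails, the pair $x,z$
satisfies~(b).  If it passes and $|N(S)|\leq n^{5/6}$, return $S$, for which
$|N(S)|\leq n^{1/6}|S|$.  If it passes and $|N(S)|>n^{5/6}$, return the larger
side of a bipartition of $G[N(S)]$.

\medskip
\noindent\textbf{Small common neighborhoods.}
Now suppose that any two distinct vertices have fewer than $n^{2/3}$ common
neighbors.  Form a graph $W$ whose vertices are the walks $(x,y,z)$ of length
two in $G$, with $x=z$ allowed.  Two walks are adjacent in $W$ if they start
at the same vertex and end at adjacent vertices.  The number of walks is
$M=\sum_y\deg(y)^2$, so $n^{5/2}/2\leq M\leq n^3$.

Fix a proper $3$-coloring of $G$.  The walks whose two ends have the same
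color form an independent set in $W$.  They make up at least half of the walks
with any given middle vertex $y$, because $N(y)$ uses only two colors and
$d_1^2+d_2^2\geq(d_1+d_2)^2/2$.  Lemma~\ref{lem:half} therefore finds an
independent set of $\Omega(n^{5/2}/\log n)$ walks.

Some vertex $x$ is the start of $\Omega(n^{3/2}/\log n)$ of these walks.  By
the definition of $W$, their last vertices form an independent set $I$ in $G$.
At most $n$ of them end at $x$, and fewer than $n^{2/3}$ end at any other
vertex.  Hence $n+n^{2/3}|I|=\Omega(n^{3/2}/\log n)$, which gives
$|I|=\Omega(n^{5/6}/\log n)$.
\end{proof}

\section{Proof of the coloring theorem}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n\geq2$ vertices, and put $k=Cn^{8/45}\log^2n$ for a large
constant $C$.

\medskip
\noindent\textbf{Progress is always possible.}
Consider any $3$-colorable graph with $h$ vertices, where $1\leq h\leq n$.  If
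$h$ is below a suitable constant, a single vertex gives $k$-progress.
Otherwise we apply one of the two propositions with $h$ in place of $n$.  If
at least half of the degrees exceed $h^{3/4}$, we use
Proposition~\ref{prop:dense}; note that $1/6<8/45$.  If not, we take the
subgraph induced by the vertices of degree at most $h^{3/4}$, compute a strict
vector $3$-coloring, and apply Proposition~\ref{prop:sparse}, allowing $n$
attempts.  Its largest color class has at least $h/k$ vertices.  Thus we make
$k$-progress in polynomial time, except with probability at most $2^{-n}$.

\medskip
\noindent\textbf{From progress to a coloring.}
To build one color class, let $U$ be the set of uncolored vertices, and
repeatedly make $k$-progress in $G[U]$ until $U$ is empty.  On obtaining a set
$I$ as in~(a), add $I$ to the class and remove $I$ and its neighbors from $U$.
If (b) never occurs, the class is independent and contains at least a $1/k$
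fraction of the uncolored vertices.  So at most $k\log n+1$ classes color the
whole graph.

If we ever obtain a pair as in~(b), its two vertices agree in every
$3$-coloring of $G[U]$, and hence in every $3$-coloring of $G$.  In particular
they are not adjacent.  Identify them and start again.  The new graph is
$3$-colorable, has one vertex fewer, and any proper coloring of it gives one
of $G$.

There are at most $n$ starts, each with at most $n$ progress steps.  The
algorithm therefore runs in polynomial time and fails with probability at most
$n^22^{-n}$.  It uses $O(n^{8/45}\log^3n)$ colors, and $8/45<0.1778<0.17794$.
\end{proof}

\appendix

\section{Numerical precision}
\label{sec:precision}

Fix a small constant $\delta>0$.  Consider the symmetric matrices with $1$ on
the diagonal, $-1/2$ on the edges, and all other entries in $[-1,1]$.  For a
$3$-colorable graph, one of them is positive semidefinite.  By approximately
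maximizing the least eigenvalue over the free entries, we find in polynomial
time such a matrix $X$ with $X\succeq-(\delta/2)\mathrm{Id}$.  Then
$(X+\delta\,\mathrm{Id})/(1+\delta)$ is the Gram matrix of unit vectors whose
inner product on each edge is exactly $-\rho$, where $\rho=1/(2+2\delta)$.

Repeat Sections~\ref{sec:tangent} and~\ref{sec:sparse} with the same $t$ and
$p$, with $u_y=v_y+\rho v_x$, and with the supporting line taken at
$(1+\rho)t$.  The extremal event becomes $Y\leq(1-\rho)Z$, and the two
constraints and the line become
\[
 \mu^2\leq(1-\rho)^2+\sigma^2,
 \qquad
 \tfrac43\mu^2\leq1-\rho^2-\sigma^2,
 \qquad
 \ell(\sigma)=\tfrac25(1+\rho)+\tfrac2{15}\sigma.
\]
The proof of Lemma~\ref{lem:tangent} ends with three strict numerical
comparisons, one at $\sigma=0$ and two at $\sigma=5/12$.  They remain true
when $\delta$ is a small enough absolute constant.  Finally, each projection
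$\ip{g_j}{v_x}$ has bounded density, so computing the projections to
polynomially many bits changes the lists only with exponentially small
probability.

\section{Other degree bounds}
\label{sec:tradeoff}

This appendix is not needed for Theorem~\ref{thm:main}.  Suppose that the
degree bound is $n^\beta$, where $1/3\leq\beta\leq1$.  The choice
$\lambda=\beta a/\mu$ turns~\eqref{eq:second} into
$\mu^2/\beta\leq3/4-\sigma^2$.  Adding~\eqref{eq:first} gives
$\mu\leq r:=\sqrt{\beta/(1+\beta)}$, where $1/2\leq r<1$.  Replace the
constants $5/12$, $2/5$, and $2/15$ by
\[
 \sigma_0=\sqrt{r^2-\tfrac14},
 \qquad
 c_1=\frac{3r}{2(2+r^2)},
 \qquad
 c_2=\frac{r\sigma_0}{2+r^2},
\]
respectively, and take the supporting line at $3c_1a/2$.  The line
$\ell(\sigma)=3c_1/2+c_2\sigma$ satisfies
$\ell(\sigma_0)=r=\sqrt{1/4+\sigma_0^2}$.  It also satisfies $\ell(0)\geq1/2$,
since $(2r-1)(4-r)\geq0$.  Thus $\mu\leq\ell(\sigma)$ as before.  Because
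$c_1^2+c_2^2=r^2/(2+r^2)=\beta/(2+3\beta)$, peeling uses
\[
 O\bigl(n^{\beta/(2+3\beta)}\log^2n\bigr)
\]
colors.  This recovers the exponent proved by \citet{DKYY26} for strict vector
$3$-colorings.  The case $\beta=2/3$ is the one they combine with
\citet{KTY24} to obtain $n^{1/6+o(1)}$ colors.

\end{document}
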